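\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\title[Limit distributions of energy measures]{Absolute continuity of limit distributions of energy measures on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

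\begin{abstract}
Hino proved that the Bell--Ho--Strichartz coefficients of energy measures on the standard Sierpinski gasket approach a circle. We give a necessary and sufficient condition for their laws to converge to a measure with an $L^q$ density on this circle. For uniformly chosen cells, the density belongs to $L^q$ for all $q<\infty$ and is unbounded on every arc. This proves the absolute continuity conjectured by Bell, Ho, and Strichartz. For cells chosen according to the Kusuoka measure, where a singular limit had been suggested, the limit has a density in $L^{3/2}\setminus L^2$.
\end{abstract}

\maketitle

\section{Introduction}
On the Sierpinski gasket, energy measures are singular with respect to the Hausdorff measure~\cite{Ku}, and one studies them through the way their mass is divided among small cells. Bell, Ho, and Strichartz~\cite{BHS} encoded this division, for the cell with address $w$, by a point $b^{(w)}$ of a disk. They conjectured that, for a long uniformly random word $w$, the radius of $b^{(w)}$ tends to its maximal value and the angle has an absolutely continuous limit law.

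The main theorem of Hino~\cite{Hi16} settles the radial statement for a class of fractals with three boundary points, which by Tsougkas~\cite{Ts} contains the two-dimensional gaskets of all levels. It applies both to Bernoulli measures and to the Kusuoka measure. The angular statement was left open. For the Kusuoka measure, a computation reported in \cite[Section~4]{Hi16} suggested that the limit might be singular. Related invariant measures appear in the work of \"Oberg, Strichartz, and Yingst~\cite{OSY} on eccentricities of harmonic functions.

We strengthen both cases of Hino's theorem on the standard gasket. For $1<q<\infty$, the laws of $b^{(w)}$ converge to a measure with an $L^q$ density on the boundary circle if and only if a pressure $\Phi(q)$ is negative (Theorem~\ref{th:main}). It follows that the angular conjecture is true, with a density that lies in every $L^q$ with $q<\infty$ but not in $L^\infty$. It also follows that the Kusuoka limit is absolutely continuous (Theorem~\ref{th:cases}).

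In the Bernoulli case, the limit is the Furstenberg measure of a random walk generated by three matrices. Hochman and Solomyak~\cite{HS} computed the dimension of such measures, and Usuki~\cite{Us}, following Shmerkin~\cite{Sh}, studied $L^q$ dimensions for M\"obius iterated function systems. These results do not give absolute continuity. Absolutely continuous Furstenberg measures of finitely supported walks have been obtained for almost all parameters in certain families~\cite{BPS}, for specially constructed walks~\cite{Bo,BQ,Le}, and when the entropy is sufficiently large compared with the Lyapunov exponent~\cite{Kit}. Here the matrices are prescribed, and no parameter can be taken large.

We group long products of the matrices into clusters of bounded diameter. A $3$-adic argument shows that a large cluster cannot concentrate on a coset of a proper connected subgroup. The method of Bourgain and Gamburd~\cite{BG}, in the noncompact form developed in \cite{BY,BISG}, then shows that averaging over the cluster damps high frequencies. The small clusters are controlled by $\Phi(q)$. This dichotomy is in the spirit of \cite{HS,Sh}, and the use of the essential spectral radius to produce a density goes back to Benoist and Quint~\cite{BQ}.

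Section~2 recalls the setting and the conjecture, and introduces a transfer operator. Section~3 contains the estimates and the main theorems. Section~4 discusses their scope.

\section{Framework and preliminaries}
Our notation follows \cite[Section~2]{Hi16}. Let $K$ be the standard two-dimensional Sierpinski gasket with its canonical Dirichlet form $\mathcal E$. Put $S=\{1,2,3\}$, $W_n=S^n$, and $\Sigma=S^{\mathbb N}$. The cell with address $w$ is $K_w$, and $[\omega]_n$ consists of the first $n$ letters of $\omega\in\Sigma$. The Kusuoka measure is the sum $\nu=\nu_{h_1}+\nu_{h_2}$ of the energy measures of harmonic functions with $\mathcal E(h_i,h_j)=\delta_{ij}/4$.

Boundary values identify harmonic functions modulo constants with the Euclidean plane $E=\{x\in\R^3\mid x_1+x_2+x_3=0\}$. Let $e_1=(2,-1,-1)/\sqrt6$, and define $e_2,e_3$ by cyclic permutation. Restriction to $K_i$ acts on $E$ as $M_i/5$, where $M_ix=x+2(x,e_i)e_i$. Thus
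\begin{equation}\label{eq:M}
M_1x=(3x_1,\,x_2-x_1,\,x_3-x_1),\qquad M_ie_i=3e_i,\qquad M_ie_j=e_j-e_i\quad(j\ne i).
\end{equation}
Each $M_i$ has eigenvalues $3$ and $1$ and maps the lattice $\Lambda=\Z e_1+\Z e_2$ into itself. Set
\[
g_i=M_i/\sqrt3,\qquad g_w=g_{w_n}\cdots g_{w_1}\quad(w\in W_n).
\]
We identify $E$ isometrically with $\R^2$ and regard $g_w$ as an element of $G=\mathrm{PSL}_2(\R)$. We write $x\wedge y$ for the determinant of two vectors and $\|g\|$ for the operator norm. Note that $\|g^{-1}\|=\|g\|$ and $\|g_w\|\le3^{n/2}$. Since $|g_ix|^2=\frac53+\frac43\cos2\angle(x,e_i)$ for unit vectors $x$, we have
\begin{equation}\label{eq:mom}
\sum_{i\in S}|g_ix|^2=5|x|^2,\qquad\sum_{i\in S}|g_ix|^4=11|x|^4\qquad(x\in E).
\end{equation}

Let $\PP$ be the projective line of $E$, with its rotation invariant probability measure $m$. Points of $\PP$ are represented by unit vectors. The formulas of \cite[Section~2]{Hi16} for $\nu$ and for the coefficients $b^{(w)}=(b_j^{(w)})_{j\in S}$ become
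\[
\nu(K_w)=5^{-n}\int_\PP|g_wx|^2\,m(dx),\qquad
b_j^{(w)}=\frac{|{}^tg_we_j|^2}{\sum_{i\in S}|{}^tg_we_i|^2}.
\]
The meaning of $b^{(w)}$ is given by the identity $\nu(K_{wj})/\nu(K_w)=\frac13+\frac45(b_j^{(w)}-\frac13)$ of \cite[Theorem~6.3]{BHS}.

Let $\D$ be the open disk with center $\mathbf c=(\frac13,\frac13,\frac13)$ and radius $1/\sqrt6$ in the plane $\{b_1+b_2+b_3=1\}$. The map $\iota(x)=(\frac23(x,e_j)^2)_{j\in S}$ is a bijection from $\PP$ to $\partial\D$ that carries $m$ to normalized arc length. We use it to identify these two circles. If $x_w$ is a unit eigenvector of $g_w{}^tg_w$ for its largest eigenvalue, then
\begin{equation}\label{eq:polar}
b^{(w)}=\mathbf c+\frac{\|g_w\|^4-1}{\|g_w\|^4+1}\,\bigl(\iota(x_w)-\mathbf c\bigr).
\end{equation}

We consider two kinds of data $(s,p)$:
\begin{enumerate}[(I)]
\item $s=0$, and $(p_i)_{i\in S}$ is a probability vector with positive entries;
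\item $s=2$ and $p_1=p_2=p_3=1/5$.
\end{enumerate}
In both cases $\sum_ip_i|g_ix|^s=1$ on $\PP$. Put $p_w=p_{w_1}\cdots p_{w_n}$, and let $\kappa$ be the probability measure on $\Sigma$ that gives the cylinder $\Sigma_w$ the mass $p_w\int|g_wx|^s\,m(dx)$. In Case~(I) it is a Bernoulli measure, and we denote the uniform one by $\lambda$. In Case~(II) it is the lift of $\nu$ to $\Sigma$. For a probability measure $\kappa'$ on $\Sigma$, let $\xi_n^{\kappa'}$ be the law of $b^{([\omega]_n)}$ under $\kappa'$.

\begin{thm}[{Hino \cite[Theorem~3.6]{Hi16}}]\label{th:Hino}
In Cases \textup{(I)} and \textup{(II)}, $|b^{([\omega]_n)}-\mathbf c|\to1/\sqrt6$ for $\kappa$-a.e.\ $\omega$. Equivalently, $\|g_{[\omega]_n}\|\to\infty$ for $\kappa$-a.e.\ $\omega$.
\end{thm}

\begin{conj}[{\cite[Section~7]{BHS}; see \cite[Conjecture~2.12(1)]{Hi16}}]\label{conj}
The image of $\xi_n^\lambda$ under the polar angle about $\mathbf c$ converges weakly to an absolutely continuous measure.
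\end{conj}

Write $L^q$ for the complex space $L^q(\PP,m)$. For $t\in\R$, define a representation of $G$ by
\[
U_t(g)f(x)=|g^{-1}x|^{-t}f(g^{-1}x).
\]
The action of $g$ on $\PP$ has derivative $|gy|^{-2}$ at $y$. Hence
\begin{equation}\label{eq:norm}
\|U_t(g)f\|_q^q=\int|f(y)|^q|gy|^{tq-2}\,m(dy),
\end{equation}
and $U_1$ is unitary on $L^2$. Put $U=U_{2+s}$, $\cL_w=p_wU(g_w)$, and $\cL=\sum_{i\in S}\cL_i$. Then $\cL^n=\sum_{w\in W_n}\cL_w$ and
\begin{equation}\label{eq:dual}
\int\phi\,\cL_wf\,dm=p_w\int\phi(g_wy)|g_wy|^sf(y)\,m(dy).
\end{equation}
In particular, $\cL$ is positive and preserves integrals.

For $q\ge1$, put $d=(2+s)q-2$ and
\[
Z_n(q)=\sum_{w\in W_n}p_w^q\|g_w\|^d,\qquad
\Phi(q)=\lim_{n\to\infty}\frac1n\log Z_n(q)=\inf_{n}\frac1n\log Z_n(q).
\]
The limit exists by submultiplicativity. The function $\Phi$ is finite and convex, and $\Phi(1)=0$.

If $y_g$ is a unit vector most expanded by $g$, then $|gy|\ge\|g\|\,|(y,y_g)|$. So \eqref{eq:norm} gives, for each nonzero $f\in L^q$, a constant $c_f>0$ with
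\begin{equation}\label{eq:lower}
\|U(g)f\|_q^q\ge c_f\|g\|^d\qquad(g\in G).
\end{equation}

\begin{lem}\label{lem:red}
For $k\ge0$, $v\in W_k$, and $\phi\in C(\overline\D)$,
\[
\lim_{n\to\infty}\left(\int_{\Sigma_v}\phi(b^{([\omega]_n)})\,\kappa(d\omega)-\int_\PP\phi\,\cL^{n-k}\cL_v1\,dm\right)=0.
\]
\end{lem}
\begin{proof}
By \eqref{eq:dual}, the difference is the sum, over $w\in W_n$ beginning with $v$, of
\[
\kappa(\Sigma_w)\int\bigl(\phi(b^{(w)})-\phi(g_wy)\bigr)\,m_w(dy).
\]
Here $m_w$ is the probability measure proportional to $|g_wy|^sm(dy)$, and $m_w\le2m$. The sine of the angle between $g_wy$ and $x_w$ is at most $\|g_w\|^{-2}/|(y,y_{g_w})|$. Together with \eqref{eq:polar}, this shows that the displayed integral tends to zero as $\|g_w\|\to\infty$, uniformly in $w$. Theorem~\ref{th:Hino} and bounded convergence finish the proof.
\end{proof}

\begin{lem}\label{lem:eig}
The element $g_1g_2g_3$ is conjugate in $G$ to an irrational rotation. If $0\ne f\in L^1$ and $\cL f=\zeta f$ with $|\zeta|\ge1$, then $\zeta=1$ and $f$ is a constant multiple of an a.e.\ positive function.
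\end{lem}
\begin{proof}
From $(e_i,e_j)=-1/2$ for $i\ne j$, we get $\tr(M_1M_2M_3)=2+6+3-1=10$. The squared trace of $g_1g_2g_3$ is thus $100/27$. This is less than $4$ and is not an algebraic integer, which proves the first assertion.

Integrating $|\zeta||f|\le\cL|f|$ gives $|\zeta|=1$ and $\cL|f|=|f|$. Up to null sets, every $g_i$ therefore maps $\{f\ne0\}$ into itself. By ergodicity of irrational rotations, $f\ne0$ a.e.

Put $u=f/|f|$. Equality in $|\cL f|\le\cL|f|$ forces $u\circ g_i^{-1}=\zeta u$ a.e.\ for every $i$. Eigenfunctions of an irrational rotation are multiples of characters, so $u$ has a continuous version. Evaluating at the fixed point $e_1$ of $g_1$ gives $\zeta=1$. Since $g_1^nx\to e_1$ for all but one $x\in\PP$, the function $u$ is constant.
\end{proof}

Finally, we quote a flattening theorem, which extends a result of Benoist and de Saxc\'e~\cite{BdS} for compact groups. Realize $G$ as a matrix group by the adjoint representation, with the Hilbert--Schmidt distance and a Haar measure $dg$. Let $B_\delta$ be the $\delta$-ball about the identity, $\chi_\delta$ the uniform probability density on $B_\delta$, and $H^{(u)}$ the $u$-neighborhood of a set $H$.

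\begin{thm}[{Boutonnet, Ioana, and Salehi Golsefidy \cite[Lemma~4.1]{BISG}}]\label{th:flat}
Given $\alpha,\alpha'>0$, there are $\beta,\gamma>0$ such that the following holds for all sufficiently small $\delta>0$. Let $\mu$ be a symmetric Borel probability measure on $G$ satisfying
\begin{enumerate}[\rm(a)]
\item $\supp\mu\subset B_{\delta^{-\beta}}$;
\item $\|\mu*\chi_\delta\|_2\ge\delta^{-\alpha}$;
\item $(\mu*\mu)(H^{(u)})\le\delta^{-\gamma}u^{\alpha'}$ for all $u\ge\delta$ and all proper closed connected subgroups $H$ of $G$.
\end{enumerate}
Then $\|\mu*\mu*\chi_\delta\|_2\le\delta^\gamma\|\mu*\chi_\delta\|_2$.
\end{thm}

\section{Main results}
Fix $1<q<\infty$. The letter $C$ denotes positive constants that depend at most on $q$ and $s$.

We begin with an analogue of Haagerup's inequality for free groups~\cite{Ha}. Let $\PP_\C$ be the projective line of $E_\C=E\otimes\C$. Let $\Pi$ be the permutation representation of $G$ on $\ell^2(\PP_\C)$, taken with respect to counting measure.

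\begin{lem}\label{lem:Haag}
For $N\ge1$ and $\sigma\colon W_N\to[0,\infty)$,
\[
\Bigl\|\sum_{w\in W_N}\sigma(w)\Pi(g_w)\Bigr\|\le3N\|\sigma\|_{\ell^2}.
\]
\end{lem}
\begin{proof}
Extend the $3$-adic absolute value $|\cdot|_3$ to $\C$. For a nonzero $x=(x_1,x_2,x_3)\in E_\C$, put
\[
A(x)=\max_i|x_i|_3,\qquad D(x)=\max_{i,j}|x_i-x_j|_3.
\]
Since $3x_i=\sum_j(x_i-x_j)$, we have $A/3\le D\le A$. By \eqref{eq:M}, $A(M_ix)=D(x)$. Define subsets of $\PP_\C$ by
\[
X=\{D>A/3\},\qquad O_i=\{x\mid|x_i|_3<A(x)\}.
\]
The $O_i$ are pairwise disjoint because the coordinates sum to zero. They lie in $X$ because $D=A$ on them. Moreover:
\begin{enumerate}[(i)]
\item If $x\in X$, then $g_ix\in O_i$. Indeed, $|3x_i|_3\le A(x)/3<A(M_ix)$.
\item For any $x$, at most one $i$ satisfies $g_ix\notin X$. Indeed, $g_1x\notin X$ implies $|x_2-x_3|_3\le D(M_1x)=D(x)/3$, and similarly for $g_2$ and $g_3$. At most one of the three differences has absolute value less than $D(x)$.
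\end{enumerate}

For $(x,w)\in\PP_\C\times W_N$, put $x^0=x$ and $x^j=g_{w_j}x^{j-1}$. Let $k$ be the least $j\ge1$ with $x^j\in X$, and let $k=N$ if there is none. Divide the pairs $(x,w)$ into $3N$ classes according to $(k,w_k)$, and fix one class.

By (ii), $x^0$ determines $w_1,\dots,w_k$. By (i), $x^N$ determines $w_N,\dots,w_{k+1}$. Thus the pair $(x^0,x^N)$ determines $w$, and each of $x^0$ and $x^N$ determines $x^k$. For $y\in\PP_\C$, let $I_y$ and $J_y$ be the sets of points $x^0$ and $x^N$ arising from pairs in the class with $x^k=y$. The sets $I_y$ are pairwise disjoint, and so are the $J_y$. For fixed $y$, each word occurs in at most one such pair. The Cauchy--Schwarz inequality therefore gives, for $f,f'\in\ell^2(\PP_\C)$,
\[
\sum_{\substack{(x,w)\text{ in the class}\\x^k=y}}\sigma(w)|f(x^0)f'(x^N)|
\le\|\sigma\|_{\ell^2}\|f1_{I_y}\|_{\ell^2}\|f'1_{J_y}\|_{\ell^2}.
\]
Sum over $y$, using the Cauchy--Schwarz inequality again, and then over the classes.
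\end{proof}

\begin{definition}
Let $0<\eps\le1$ and $h\in G$. A probability measure $\sigma$ on $W_N$ is \emph{$\eps$-diffuse near $h$} if $\max_w\sigma(w)\le e^{-\eps N}$ and $\|h^{-1}g_w\|^2\le3/2$ for all $w\in\supp\sigma$.
\end{definition}

For such a $\sigma$, let $\tau$ be the law of $g_w^{-1}g_{w'}$, where $w$ and $w'$ are independent with law $\sigma$. It is symmetric, and
\begin{equation}\label{eq:supp}
\|g\|\le(3/2)^n\qquad(g\in\supp\tau^{*n}).
\end{equation}
It is essential below that this bound does not depend on $N$.

\begin{lem}\label{lem:nc}
Let $\sigma$ be $\eps$-diffuse near some $h$, with $N$ sufficiently large in terms of $\eps$. For all $n\ge1$, all $u\ge e^{-13Nn}$, and all unit vectors $z,z'\in E_\C$,
\[
\tau^{*n}\{g\mid|z'\wedge gz|\le u\}\le e^N(3/2)^nu^{\eps/26}.
\]
\end{lem}
\begin{proof}
We first show that, for every integer $l\ge0$ and all unit vectors $z,z'$,
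\begin{equation}\label{eq:nc}
\tau^{*l}\{g\mid|z'\wedge gz|\le e^{-13Nl}\}\le e^{-\eps Nl/2}.
\end{equation}
We may assume $l\ge1$. Let $\mathcal M$ be the set of matrices of $3^{Nl}g$ in the basis $e_1,e_2$, where $g\in\supp\tau^{*l}$ belongs to the event in \eqref{eq:nc}. These matrices are integral, because $M_i$ and $3M_i^{-1}$ are.

Regard $2\times2$ matrices as vectors of $\C^4$, with Euclidean norm $|\cdot|$ and bilinear dot product. For large $N$, \eqref{eq:supp} gives $|M|\le Q:=4^{Nl}$ for $M\in\mathcal M$. The definition of the event provides a complex matrix $\ell$ with $|\ell|=1$, $\det\ell=0$, and
\[
|\ell\cdot M|\le\eta:=C\,3^{Nl}e^{-13Nl}\qquad(M\in\mathcal M).
\]
Since $3\cdot4^8<e^{13}$, we have $48Q^8\eta<1$ for large $N$.

We claim that some matrix $L$ of rank one satisfies $L\cdot M=0$ for all $M\in\mathcal M$. If $\mathcal M$ spans a space of dimension at most two, its annihilator has dimension at least two. The quadratic form $\det$ has a nontrivial complex zero there, and the claim follows.

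Otherwise, choose three linearly independent elements of $\mathcal M$. Their cross product $L\in\Z^4\setminus\{0\}$ is orthogonal to them, and $|L|\le Q^3$. Write $\ell=\zeta L/|L|+\ell'$, with $\ell'$ in their complex span. Their Gram matrix has determinant at least $1$ and trace at most $3Q^2$, so its least eigenvalue is at least $(3Q^2)^{-2}$. Hence $|\ell'|\le6Q^2\eta$ and $|\zeta|\ge1/2$. It follows that
\begin{align*}
|L\cdot M|&\le2Q^3(\eta+6Q^3\eta)<1\qquad(M\in\mathcal M),\\
|\det L|&\le4Q^6|\det(\ell-\ell')|\le8Q^6|\ell'|\le48Q^8\eta<1.
\end{align*}
The left sides are integers and so vanish. This proves the claim.

The claim says that there are $z_0,z_0'\in\PP_\C$ with $gz_0=z_0'$ for every $g$ under consideration. Let $V=\sum_w\sigma(w)\Pi(g_w)$. By Lemma~\ref{lem:Haag}, the probability in \eqref{eq:nc} is at most
\[
\la(V^*V)^l1_{\{z_0\}},1_{\{z_0'\}}\ra\le(9N^2e^{-\eps N})^l.
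\]
This gives \eqref{eq:nc} for large $N$.

Now put $u'=(3/2)^nu$. The lemma is trivial if $u'\ge1$. Otherwise let $l=\lfloor\log(1/u')/(13N)\rfloor$, so that $0\le l\le n$. Write $g=g'g''$ with independent factors of laws $\tau^{*l}$ and $\tau^{*(n-l)}$. By \eqref{eq:supp}, $|g''z|\ge(2/3)^n$. Conditioning on $g''$ and applying \eqref{eq:nc} to $g''z/|g''z|$, we bound the required probability by
\[
e^{-\eps Nl/2}\le e^{\eps N/2}(u')^{\eps/26}\le e^N(3/2)^nu^{\eps/26}.\qedhere
\]
\end{proof}

Parametrize $\PP$ by $x=(\cos\frac\theta2,\sin\frac\theta2)$ with $\theta\in\R/2\pi\Z$, and put $\varphi_a=e^{ia\theta}$ for $a\in\Z$. For $k\ge0$, let $\Delta_k$ be the orthogonal projection of $L^2$ onto the span of $\{\varphi_a\mid2^k\le|a|<2^{k+1}\}$.

\begin{lem}\label{lem:mix}
If $f=\Delta_kf$, $\|f\|_2=1$, and $R\ge1$, then
\[
\int_{\|g\|\le R}|\la U_1(g)f,f\ra|^2\,dg\le CR^62^{-2k/3}.
\]
\end{lem}
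\begin{proof}
Write $g=o_1D_to_2$, with rotations $o_1,o_2$ and $D_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, $t>0$. Haar measure is a multiple of $\sinh t\,do_1\,dt\,do_2$. If $f=\sum f_a\varphi_a$, the mean of the integrand over $o_1,o_2$ is
\[
\sum_{a,b}|f_a|^2|f_b|^2|I_{ab}(t)|^2,\qquad
I_{ab}(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(a\psi(\theta)-b\theta)}\psi'(\theta)^{1/2}\,d\theta,
\]
where $\psi$ is the action of $D_t^{-1}$. The function $\psi'=(\cosh t-\sinh t\cos\theta)^{-1}$ takes values in $[e^{-t},e^t]$ and is monotone on $[-\pi,0]$ and on $[0,\pi]$. Also $|\psi''|\ge e^{-2t}\sinh t\,|\sin\theta|$.

The set where $|\sin\theta|\le|a|^{-1/3}$ contributes at most $Ce^{t/2}|a|^{-1/3}$ to $I_{ab}(t)$. On the two remaining intervals we use van der Corput's second derivative estimate. Altogether,
\[
|I_{ab}(t)|\le Ce^{3t/2}(\sinh t)^{-1/2}|a|^{-1/3}.
\]
Square this, multiply by $\sinh t$, and integrate over $0<t\le2\log R$.
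\end{proof}

For a bounded operator $T$ on $L^q$, let $\|T\|_{\ess,q}$ be its distance from the compact operators.

\begin{prop}\label{prop:gap}
For each $0<\eps\le1$ there are $c=c(\eps,q)>0$ and $N_0=N_0(\eps)$ such that, if $N\ge N_0$ and $\sigma$ is $\eps$-diffuse near $h$, then
\[
\Bigl\|\sum_{w\in W_N}\sigma(w)U(h^{-1}g_w)\Bigr\|_{\ess,q}\le Ce^{-cN}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: flattening.} Take $\beta,\gamma$ from Theorem~\ref{th:flat} with $\alpha=1/24$ and $\alpha'=\eps/52$. Put $J=\lceil2/\gamma\rceil$. Choose $N_0$ so that Lemma~\ref{lem:nc} applies for $N\ge N_0$ and
\[
2^J/N_0\le\min\{\beta/3,\ \gamma/2,\ 1/72\}.
\]
Fix $N\ge N_0$ and $\sigma$. Let $k$ be sufficiently large, depending also on $N$, and set
\[
\delta=4^{-k},\qquad n_0=\lceil N^{-1}\log(1/\delta)\rceil,\qquad n_1=2^Jn_0.
\]
Then $(3/2)^{n_1}\le\delta^{-2^J/N}$.

We check conditions (a) and (c) for $\mu_j=\tau^{*2^jn_0}$, $0\le j<J$. Condition (a) follows from \eqref{eq:supp} and $\|\Ad g\|\le C\|g\|^2$. For (c), a proper connected subgroup $H$ is solvable, so it fixes the line of some unit vector $z\in E_\C$. The traceless operator $Yx=(z\wedge x)z$ satisfies $\tr(YgYg^{-1})=-(z\wedge gz)^2$. Thus $(z\wedge gz)^2$ is a linear function of $\Ad g$, of norm at most $C$, that vanishes on $H$. Consequently $|z\wedge gz|\le Cu^{1/2}$ on $H^{(u)}$. Since $\delta\ge e^{-Nn_0}$, Lemma~\ref{lem:nc} gives, for $u\ge\delta$,
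\[
(\mu_j*\mu_j)(H^{(u)})\le Ce^N\delta^{-\gamma/2}u^{\eps/52}\le\delta^{-\gamma}u^{\eps/52}.
\]

If (b) held for every $j<J$, we would obtain
\[
\|\tau^{*n_1}*\chi_\delta\|_2\le\delta^{J\gamma}\|\chi_\delta\|_2\le C\delta^{2-3/2}.
\]
If (b) fails for some $j$, we use that $\|\tau^{*n}*\chi_\delta\|_2$ is nonincreasing in $n$. In either case,
\begin{equation}\label{eq:flat}
\|\tau^{*n_1}*\chi_\delta\|_2\le\delta^{-1/24}.
\end{equation}

\emph{Step 2: one frequency block.} Let $T=\sum_wa_wU_1(h^{-1}g_w)$, where $a_w\in\C$ and $|a_w|\le\sigma(w)$. Take $f=\Delta_kf$ with $\|f\|_2=1$, and put $F(g)=|\la U_1(g)f,f\ra|$. The Lie algebra acts by first order differential operators with smooth coefficients. Hence, for $g'\in B_\delta$,
\[
|F(gg')-F(g)|\le\|U_1(g')f-f\|_2\le C2^k\delta=C\delta^{1/2}.
\]
The density $\tau^{*n_1}*\chi_\delta$ is supported in $\{\|g\|\le2\delta^{-1/72}\}$. Jensen's inequality for the spectral measure of $T^*T$, followed by \eqref{eq:flat} and Lemma~\ref{lem:mix}, yields
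\begin{align*}
\|Tf\|_2^{2n_1}&\le\la(T^*T)^{n_1}f,f\ra\le\int F\,d\tau^{*n_1}
\le C\delta^{1/2}+\int F\cdot(\tau^{*n_1}*\chi_\delta)\,dg\\
&\le C\delta^{1/2}+C\delta^{-1/24}\delta^{-3/72}\delta^{1/6}\le C\delta^{1/12}.
\end{align*}
Taking $2n_1$-th roots, we find
\begin{equation}\label{eq:block}
\limsup_{k\to\infty}\|T\Delta_k\|_{L^2\to L^2}\le e^{-c_0N},\qquad c_0=(24\cdot2^J)^{-1}.
\end{equation}

\emph{Step 3: the essential norm.} If $\|g\|^2\le3/2$, the action $\psi$ of $g^{-1}$ satisfies $2/3\le\psi'\le3/2$. When $|a|\ge2|b|$ or $|b|\ge2|a|$, we therefore have $|a\psi'-b|\ge(|a|+|b|)/9$. For these $(a,b)\ne(0,0)$, two integrations by parts give
\[
|\la U_1(g)\varphi_a,\varphi_b\ra|\le C(|a|+|b|)^{-2}.
\]
So for every $k_0\ge1$, the operator $T$ differs by a Hilbert--Schmidt operator from
\[
\sum_{j=-1}^1\ \sum_{k\ge k_0}\Delta_{k+j}T\Delta_k.
\]
By orthogonality, each inner sum has norm at most $\sup_{k\ge k_0}\|T\Delta_k\|$. Thus \eqref{eq:block} gives $\|T\|_{\ess,2}\le3e^{-c_0N}$.

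Let $\mathcal F_n$ be the Fej\'er operators. They have finite rank, and $I-\mathcal F_n$ is a self-adjoint contraction on $L^2$ tending strongly to zero. Hence
\[
\limsup_{n\to\infty}\|T(I-\mathcal F_n)\|_{L^2\to L^2}\le\|T\|_{\ess,2}.
\]
On $L^1$ and $L^\infty$, the norm of $T(I-\mathcal F_n)$ is at most $4$. The Riesz--Thorin theorem now gives
\begin{equation}\label{eq:essT}
\|T\|_{\ess,q}\le4e^{-cN},\qquad c=2c_0\min\{1/q,\,1-1/q\}.
\end{equation}

Finally, $U(g)$ is $U_1(g)$ followed by multiplication by $|g^{-1}x|^{-1-s}$. Expand this function as $\sum_au_a(g)\varphi_a$. Uniformly for $\|g\|^2\le3/2$, we have $|u_a(g)|\le C/(1+a^2)$. The operator in the statement equals the norm convergent series
\[
\sum_{a\in\Z}\varphi_a\sum_w\sigma(w)u_a(h^{-1}g_w)U_1(h^{-1}g_w).
\]
By \eqref{eq:essT}, its $a$-th term has essential norm at most $Ce^{-cN}/(1+a^2)$.
\end{proof}

The next lemma allows us to add the contributions of different clusters.

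\begin{lem}\label{lem:overlap}
Let $\cN\subset\{h\in G\mid\|h\|\le3^{N/2}\}$ satisfy $\|h^{-1}h'\|^2>3/2$ for distinct $h,h'\in\cN$. For any $f_h\in L^q$,
\[
\Bigl\|\sum_{h\in\cN}U(h)f_h\Bigr\|_q^q\le CN^{q-1}\sum_{h\in\cN}\|h\|^d\|f_h\|_q^q.
\]
\end{lem}
\begin{proof}
Put $\Omega_g(x)=\|g\|^{-2}|g^{-1}x|^{-2}$ and $B=\{g\mid\|g\|^4\le3/2\}$. The sets $hB$ are disjoint, and $\Omega_g\ge\frac23\Omega_h$ for $g\in hB$. Therefore
\[
\sum_{h\in\cN}\Omega_h(x)\le C\int_{\|g\|\le2\cdot3^{N/2}}\Omega_g(x)\,dg
=C\int_{\|g\|\le2\cdot3^{N/2}}\|g\|^{-2}\,dg\le CN.
\]
For the equality, note that the first integral is independent of $x$ by rotation invariance, and that $\int|g^{-1}x|^{-2}m(dx)=1$. H\"older's inequality gives
\[
\Bigl|\sum_hU(h)f_h\Bigr|^q\le(CN)^{q-1}\sum_h\Omega_h^{1-q}|U(h)f_h|^q.
\]
After the substitution $x=hy$, the integral of the $h$-th summand is
\[
\|h\|^{2(q-1)}\int|f_h(y)|^q|hy|^{sq}\,m(dy)\le\|h\|^d\|f_h\|_q^q.\qedhere
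\]
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{th:main}
Let $\kappa$ be as in Case \textup{(I)} or \textup{(II)}, and let $1<q<\infty$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Phi(q)<0$.
\item $\xi_n^\kappa$ converges weakly to a measure $\rho\,m$ on $\partial\D$ with $\rho\in L^q$.
\end{enumerate}
When they hold, $\rho>0$ a.e., and $\xi_n^{\kappa'}\to\rho\,m$ weakly for every probability measure $\kappa'\ll\kappa$. Moreover, there are $C'>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:exp}
\Bigl\|\cL^nf-\rho\int f\,dm\Bigr\|_q\le C'\vartheta^n\|f\|_q\qquad(f\in L^q,\ n\ge0).
\end{equation}
\end{thm}
\begin{proof}
Assume (1), and choose $0<\eps<\min\{1,-\Phi(q)/q\}$. For large $N$, take a maximal subset $\cN$ of $\{g_w\mid w\in W_N\}$ with the separation property of Lemma~\ref{lem:overlap}. By maximality, we can partition $W_N$ into nonempty clusters $W(h)$, $h\in\cN$, such that $\|h^{-1}g_w\|^2\le3/2$ for $w\in W(h)$. Put
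\[
\bar p_h=\sum_{w\in W(h)}p_w,\qquad\sigma_h(w)=\frac{p_w}{\bar p_h}1_{W(h)}(w),\qquad
T_h=\sum_w\sigma_h(w)U(h^{-1}g_w).
\]
Then $\cL^N=\sum_h\bar p_hU(h)T_h$. Subtract an arbitrary compact operator from each $T_h$, apply Lemma~\ref{lem:overlap}, and take the infimum. This gives
\begin{equation}\label{eq:sum}
\|\cL^N\|_{\ess,q}^q\le CN^{q-1}\sum_h\bar p_h^{\,q}\|h\|^d\|T_h\|_{\ess,q}^q.
\end{equation}
We have $T_h1\ge C^{-1}$, and $\sum t_h^q\le(\sum t_h)^q$ for nonnegative numbers $t_h$. Hence \eqref{eq:lower} yields
\begin{equation}\label{eq:compare}
\sum_h\bar p_h^{\,q}\|h\|^d\le C\sum_h\|\bar p_hU(h)T_h1\|_q^q\le C\|\cL^N1\|_q^q.
\end{equation}

We bound the terms of \eqref{eq:sum} for which $\sigma_h$ is $\eps$-diffuse by Proposition~\ref{prop:gap} and \eqref{eq:compare}. Every other cluster contains a word $w$ with $\bar p_h\le e^{\eps N}p_w$. For it we use $\|h\|\le2\|g_w\|$ and $\|T_h\|_{\ess,q}\le C$. The result is
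\[
\|\cL^N\|_{\ess,q}^q\le CN^{q-1}\bigl(e^{-cqN}\|\cL^N1\|_q^q+e^{\eps qN}Z_N(q)\bigr).
\]
Let $r$ be the spectral radius of $\cL$ on $L^q$. Since $\cL$ preserves integrals, $r\ge1$. Letting $N\to\infty$, we obtain
\[
r_{\ess}:=\lim_{N\to\infty}\|\cL^N\|_{\ess,q}^{1/N}\le\max\{e^{-c}r,\ e^{\eps+\Phi(q)/q}\}<r.
\]

The spectrum in $\{|\zeta|>r_\ess\}$ consists of isolated eigenvalues of finite algebraic multiplicity (see, e.g., \cite{Nu}). In particular, there is an eigenvalue of modulus $r$. By Lemma~\ref{lem:eig}, $r=1$ and $1$ is the only spectral value on the unit circle. The same lemma shows that no eigenfunction for $1$ has integral zero. So the eigenspace is spanned by one a.e.\ positive probability density $\rho$. The equation $(\cL-1)f=\rho$ has no solution, as integration shows, and hence the eigenvalue is algebraically simple. Its spectral projection is $f\mapsto\rho\int f\,dm$, and \eqref{eq:exp} follows.

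By \eqref{eq:exp} and Lemma~\ref{lem:red}, for each $\phi\in C(\overline\D)$,
\[
\int_\Sigma\phi(b^{([\omega]_n)})\Psi(\omega)\,\kappa(d\omega)\longrightarrow\int\Psi\,d\kappa\int\phi\rho\,dm
\]
whenever $\Psi$ is the indicator of a cylinder. Linear combinations of these indicators are dense in $L^1(\kappa)$, so the same holds for $\Psi=d\kappa'/d\kappa$. This proves (2) and the additional assertions.

Conversely, assume (2). By Lemma~\ref{lem:red}, $(\cL^n1)m\to\rho\,m$ weakly. Then \eqref{eq:dual} gives $\cL\rho=\rho$, and $\rho>0$ a.e.\ by Lemma~\ref{lem:eig}. The functions $t_i=\cL_i\rho/\rho$ are a.e.\ positive and sum to $1$. Thus $t:=\max_it_i<1$ a.e.

Let $(X_k)$ be the Markov chain with initial law $\rho\,m$ that moves from $x$ to $g_i^{-1}x$ with probability $t_i(x)$. It is stationary by \eqref{eq:dual}. Given $X_0=x$, it uses the letters $w_n,\dots,w_1$ in this order with probability $\cL_w\rho(x)/\rho(x)$. Therefore
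\[
\sum_{w\in W_n}\|\cL_w\rho\|_q^q\le\mathbb E\Bigl[\rho(X_0)^{q-1}\prod_{k=0}^{n-1}t(X_k)^{q-1}\Bigr].
\]
The product tends to zero almost surely by Poincar\'e recurrence, and $\mathbb E[\rho(X_0)^{q-1}]=\|\rho\|_q^q<\infty$. So the right side tends to zero. By \eqref{eq:lower}, the left side is at least $c_\rho Z_n(q)$. Hence $Z_n(q)<1$ for some $n$, which is (1).
\end{proof}

It remains to determine the sign of the pressure in the cases of interest.

\begin{thm}\label{th:cases}
In each of the following cases, $\xi_n^\kappa$ converges weakly to a measure $\rho\,m$ on $\partial\D$ with $\rho>0$ a.e.
\begin{enumerate}[\rm(1)]
\item If $\kappa=\lambda$, then $\rho\in L^q$ for every $q<\infty$, and $\rho$ is essentially unbounded on every arc. In particular, Conjecture~\ref{conj} is true.
\item If $\kappa$ is the lift of the Kusuoka measure, there is $q_*\in(3/2,2)$ such that, for $q>1$, $\rho\in L^q$ if and only if $q<q_*$.
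\item If $\kappa$ is a Bernoulli measure as in Case \textup{(I)} and
\begin{equation}\label{eq:ent}
-\sum_{i\in S}p_i\log p_i>2\lim_{n\to\infty}\frac1n\sum_{w\in W_n}p_w\log\|g_w\|,
\end{equation}
then $\rho\in L^q$ for some $q>1$.
\end{enumerate}
\end{thm}
\begin{proof}
Iterating \eqref{eq:mom} and integrating over $\PP$, we get
\[
\sum_{w\in W_n}\|g_w\|^2\le2\cdot5^n,\qquad\sum_{w\in W_n}\|g_w\|^4\le\tfrac83\cdot11^n.
\]
In (1), for $q\ge2$,
\[
Z_n(q)\le3^{-nq}\,3^{n(q-2)}\sum_{w\in W_n}\|g_w\|^2\le2(5/9)^n.
\]
In (2), we have $\Phi(3/2)\le\log(11/5^{3/2})<0$, because $121<125$. The single word $11\cdots1$ gives $\Phi(2)\ge\log(27/25)>0$. Since $\Phi$ is convex and $\Phi(1)=0$, the set $\{\Phi<0\}$ is an interval $(1,q_*)$ with $3/2<q_*<2$. In (3), $Z_n(1)=1$, and $Z_n'(1)<0$ for large $n$. So $\Phi(q)<0$ for some $q>1$.

Theorem~\ref{th:main} now gives the convergence and all the assertions about $L^q$. The conjecture follows because the polar angle is continuous outside a set that is null for $\rho\,m$.

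We turn to the unboundedness in (1). Let $B_i=\sqrt3\,g_i^{-1}$, so that $B_ie_i=e_i$ and $B_ie_j=3e_j+e_i$ for $j\ne i$. Let $\Lambda_0$ be the sublattice of index $3$ in $\Lambda$ generated by the vectors $e_i-e_j$. Then
\[
B_i\Lambda=\Z e_i+3\Lambda,\qquad B_i\Lambda_0\subset\Lambda_0,\qquad
\Lambda\setminus\Lambda_0=\bigcup_{i\in S}(\pm e_i+3\Lambda).
\]
Let $\mathcal O$ be the set of primitive vectors of $\Lambda$ outside $\Lambda_0$. These relations show that each $v\in\mathcal O$ equals $B_iv'$ for some $i$ and some $v'\in\mathcal O$. As $B_i$ is symmetric with eigenvalues $1$ and $3$, we have $|v'|<|v|$ unless $v=\pm e_i$. By descent, and because $B_je_j=e_j$, each $v\in\mathcal O$ can be written for every sufficiently large $n$ as
\begin{equation}\label{eq:orbit}
v=\pm3^{n/2}g_w^{-1}e_j\qquad\text{with }w\in W_n,\ j\in S.
\end{equation}

Let $y$ be a unit vector that is not parallel to a nonzero vector of $\Lambda$. The continued fraction convergents of its slope give infinitely many primitive $v\in\Lambda$ with $|y\wedge v|\le C_0/|v|$, where $C_0$ is an absolute constant. Consecutive convergents form a basis of $\Lambda$, so infinitely many of them lie in $\mathcal O$. If such a $v$ is long enough and \eqref{eq:orbit} holds, then
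\[
|g_wy\wedge e_j|\le\frac{C_0\,3^{-n/2}}{|v|},\qquad
|g_wy|\ge3^{n/2}\Bigl(\frac{|(y,v)|}{|v|^2}-\frac{C_0}{|v|^2}\Bigr)\ge\frac{3^{n/2}}{2|v|}.
\]
For the second estimate we decomposed $y$ along $v$ and $v^\perp$ and used $\|g_w\|\le3^{n/2}$. Thus the direction of $g_wy$ belongs to
\[
I_{n,j}=\{x\in\PP\mid|x\wedge e_j|\le2C_03^{-n}\}.
\]
Different pairs $\pm v$ give different $(w,j)$. From $\cL^n\rho=\rho$, \eqref{eq:dual}, and Fatou's lemma,
\[
3^n\sum_{j\in S}\int_{I_{n,j}}\rho\,dm
=\int\#\{(w,j)\in W_n\times S\mid g_wy\in I_{n,j}\}\,\rho(y)\,m(dy)\longrightarrow\infty.
\]
Since $m(I_{n,j})\le C3^{-n}$, there is a $j$ such that $\rho$ is essentially unbounded in every neighborhood of $e_j$. As $\rho\ge\cL_w\rho$, the same is true at every point $g_we_j$. These points are dense by Lemma~\ref{lem:eig}.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item Case~(II) of \cite[Theorem~3.6]{Hi16} allows any measure on $\Sigma$ whose image on $K$ is absolutely continuous with respect to $\nu$. The coding map is injective outside a countable set, and $\nu$ has no atoms. These measures are therefore absolutely continuous with respect to the lift of $\nu$. By Theorem~\ref{th:main}, after normalization they all produce the density of Theorem~\ref{th:cases}(2). This includes every nonzero energy measure.

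\item The threshold in \eqref{eq:ent} is optimal. If the opposite strict inequality holds, the Furstenberg measure has dimension less than one by \cite{HS}, and so it is singular. We do not decide absolute continuity in the case of equality.

\item Theorem~\ref{th:cases} is consistent with the irregular histograms in \cite[Section~4]{Hi16}. The density for $\lambda$ is unbounded on every arc, and the density for $\nu$ is not square integrable. Our proof gives no numerical value for the rate $\vartheta$ in \eqref{eq:exp}.

\item Hino's radial theorem holds for other fractals with three boundary points, whereas we have treated only the standard gasket, where the conjecture was posed. The main ingredient special to this gasket is Lemma~\ref{lem:Haag}, which uses the action of the three matrices at the prime $3$. An extension to gaskets of higher level would need a substitute for it.
\end{enumerate}

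\end{document}
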